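\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Real}{\mathbb{R}}
\newcommand{\bJ}{\mathbf J}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ip}[2]{\left<#1,#2\right>}

\begin{document}

\title[Bishop comparison under a Ricci bound]{Bishop comparison theorems on Sasakian manifolds with a Ricci curvature bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compare sub-Riemannian balls in a Sasakian manifold with those in the Heisenberg group and the complex Hopf fibration, assuming only a lower bound on the Tanaka-Webster Ricci curvature. The comparison is sharp for a weighted volume. For the usual volume it loses a factor which tends to one exponentially fast with the dimension. We also obtain the sharp diameter bound and, under the non-negative curvature assumptions of Lee and Li, the Bishop-Gromov inequality with the optimal exponent.
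\end{abstract}


\maketitle

\section{Introduction}

In Riemannian geometry, Bishop's theorem needs only a lower bound on the Ricci curvature. Its known Sasakian analogue needs separate bounds on two parts of that curvature. The main purpose of this paper is to work with their sum.

Let $M$ be a complete connected Sasakian manifold of dimension $2n+1$, with structure $(\bJ,v_0,\alpha_0,\ip\cdot\cdot)$ normalized as in \cite{LL}. We write $\eta$ for the Riemannian volume, $B_x(R)$ for the ball of the sub-Riemannian distance $d$ defined by $\D=\ker\alpha_0$, and $\Rm^*$ for the Tanaka-Webster curvature. For a unit vector $v$ in $\D$, put
\[
K(v)=\ip{\Rm^*(\bJ v,v)v}{\bJ v},\qquad
\Ric^\perp(v)=\sum_{i=1}^{2n-2}\ip{\Rm^*(e_i,v)v}{e_i},
\]
where the $e_i$ form an orthonormal basis of $\{v_0,v,\bJ v\}^\perp$. The Tanaka-Webster Ricci curvature is $\Ric=K+\Ric^\perp$.

Throughout, $k$ is $0$ or $1$. The model $M_0$ is the Heisenberg group and $M_1$ is the complex Hopf fibration. Their diameters are $R_0=\infty$ and $R_1=\pi$, and a ball of radius $R$ in $M_k$ has volume $V_k(R)$. Extending the three dimensional results of \cite{CY,AL}, Lee and Li \cite{LL} proved that $\eta(B_x(R))\le V_k(R)$ if
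\begin{equation}\label{LLhyp}
K\ge 4k\quad\text{and}\quad \Ric^\perp\ge(2n-2)k.
\end{equation}
When $n=1$ this is a Ricci bound. In higher dimensions we prove the following.

\begin{thm}\label{main1}
Let $n\ge2$. If $\Ric\ge0$, then for all $x$ and $R$,
\[
\eta(B_x(R))\le\left(1+\min\{0.09,\ n^{-3/2}e^{-n/2}\}\right)V_0(R).
\]
If $\Ric\ge2n+2$, then $\eta(B_x(R))\le(1+Ae^{-\delta n})V_1(R)$, where $A$ and $\delta$ are positive absolute constants.
\end{thm}

This is a consequence of a sharp inequality. Let $r=d(x,\cdot)$ and $\theta=r\,v_0(r)$. Then $\theta$ is the total angle through which the minimizing geodesic from $x$ has turned. Let
\begin{equation}\label{qm}
q(\Theta)=\frac1\Theta-\frac12\cot\frac\Theta2,\qquad m(\Theta)=\frac14+q(\Theta)^2 .
\end{equation}
For $0<r<R_k$, let $\theta_*=\theta_*(r)$ be the first positive root of $\theta\beta(\theta)=1$, where
\begin{equation}\label{ode}
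\beta'=m\left(\sqrt{\theta^2+4kr^2}\right)(1-\theta\beta),\qquad\beta(0)=0.
\end{equation}
It does not depend on $n$. For $k=0$ it is a constant greater than $\sqrt6$.

\begin{thm}\label{main2}
Assume that $\Ric\ge(2n+2)k$, and let $w=\max\{1,|\theta|/\theta_*\}$. Then, for finite $R\le R_k$, the integral
\[
\int_{B_x(R)}w\,d\eta
\]
is at most its value on $M_k$. Equality forces $K\equiv4k$ on $B_x(R)$.
\end{thm}

Since $K$ determines $\Rm^*$, the last assertion says that the ball has the curvature tensor of the model. One step in the proof is a sharp theorem of Bonnet-Myers and Cheng type.

\begin{thm}\label{main3}
Assume that $\Ric\ge(2n+2)k$. Then a unit speed geodesic with initial covector $p$ does not minimize beyond the time $2\pi/\sqrt{p(v_0)^2+4k}$. If $k=1$, the sub-Riemannian diameter of $M$ is at most $\pi$, with equality only for $M_1$.
\end{thm}

The next two results have no loss in the constant. The first weakens the assumptions of both volume theorems of \cite{LL}. The second strengthens the conclusion when $k=0$.

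\begin{thm}\label{main4}
Assume that
\begin{enumerate}
\item $\Ric\ge(2n+2)k$,
\item $\Ric^\perp\ge(2n-2)k$.
\end{enumerate}
Then $\eta(B_x(R))\le V_k(R)$. Equality forces $K\equiv4k$ on $B_x(R)$.
\end{thm}

\begin{thm}\label{main5}
Assume that $K\ge0$ and $\Ric^\perp\ge0$. Then $\eta(B_x(R))/R^{2n+2}$ is non-increasing in $R$.
\end{thm}

Two questions are not settled here: whether the factors in Theorem \ref{main1} can be replaced by $1$, and whether $\eta(B_x(R))/V_1(R)$ is monotone under (\ref{LLhyp}) with $k=1$.

Let us compare with earlier work. Under $\Ric\ge0$, Baudoin, Bonnefont and Garofalo \cite{BBG} proved volume doubling, and Lee \cite{Le} proved a sub-Laplacian bound and the measure contraction property $MCP(0,N)$ for some $N$. Their constants are not those of the model. Non-sharp diameter bounds under a Ricci bound are in \cite{Ni,BG,Le}, while the sharp ones in \cite{LL,ABR,BGKT} assume a bound on $K$ or on $\Ric^\perp$. Under the assumptions of Theorem \ref{main5}, Lee, Li and Zelenko \cite{LLZ} proved $MCP(0,2n+3)$, which gives monotonicity with the exponent $2n+3$. By \cite{Ju}, the measure contraction exponent cannot be lowered even on $M_0$.

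The proofs do not compare volume densities along single geodesics only. We find a second order expression in $r$ which has a sharp bound under the Ricci assumption, and we write a multiple of it as a divergence. The vector field involved moves mass from one geodesic to another.

Section \ref{distance} contains the index identities, and section \ref{cut} a divergence inequality valid across the cut locus. Theorem \ref{main3} is proved in section \ref{myers}. The models are described in section \ref{model}, and the Laplacian type comparison theorem follows in section \ref{laplace}. Section \ref{volume} contains the proofs of Theorems \ref{main1}, \ref{main2} and \ref{main4}, and section \ref{gromov} that of Theorem \ref{main5}. Computations are collected in two appendices.

\section{Sasakian manifolds and the distance function}\label{distance}

We denote the Tanaka-Webster connection by $\nabla$. The metric, $\bJ$ and $v_0$ are parallel, the torsion is $(u,v)\mapsto-\ip{\bJ u}{v}v_0$, and $\Rm^*(v_0,\cdot)=0$ (see \cite{Bl,Le}). The divergence with respect to $\eta$ is the trace of $\nabla$.

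Fix $x$. For a unit vector $v$ in $\D_x$ and $\lambda\in\Real$, let $\gamma_{v,\lambda}$ be the geodesic with initial covector $\ip v\cdot+\lambda\alpha_0$. It satisfies $\nabla_{\dot\gamma}\dot\gamma=\lambda\bJ\dot\gamma$. Let $\Omega$ be the set of $(v,\lambda,r)$ such that $r$ is positive and less than the cut time of $\gamma_{v,\lambda}$. A contact structure has no non-trivial abnormal minimizers, so the following standard facts apply.
\begin{enumerate}
\item The function $r=d(x,\cdot)$ is locally semiconcave on $M\setminus\{x\}$ \cite{CR}.
\item The set $\Omega$ is open, and $(v,\lambda,r)\mapsto\gamma_{v,\lambda}(r)$ is a diffeomorphism from $\Omega$ onto an open set $\cO$ of full measure \cite{ABB}.
\item $\eta(B_x(R))=O(R^{2n+2})$ as $R\to0$, by the ball-box theorem.
\end{enumerate}

We use $(v,\lambda,r)$ as coordinates on $\cO$ and write $\eta=\rho\,dv\,d\lambda\,dr$. Then $\lambda=v_0(r)$, the horizontal gradient $N=\nabla_Hr$ is $\partial_r$, and $\partial_r\log\rho=\Delta_Hr$. For a function $f$ on $\cO$, let
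\[
[f](r)=\int_{\{(v,\lambda)\,:\,(v,\lambda,r)\in\Omega\}}f\rho\,dv\,d\lambda,
\]
so that $\int_{B_x(R)}f\,d\eta=\int_0^R[f]\,dr$. The third fact gives
\begin{equation}\label{origin}
\operatorname*{ess\,lim\,inf}_{r\to0}\ r^{-2n}[1](r)=0 .
\end{equation}

Let $Y=\bJ N$, and let $Su=\nabla_uN$ for $u$ in $\D$. With $e_i$ an orthonormal basis of $\{v_0,N,Y\}^\perp$, put
\[
h_1=\ip{SY}{Y},\quad h_2=\sum_i\ip{Se_i}{e_i},\quad P=Y(\lambda),\quad U=v_0(\lambda).
\]
Then $\Delta_Hr=h_1+h_2$. We also put
\[
\mu=\sqrt{\lambda^2+4k},\qquad\theta=\lambda r,\qquad\Theta=\mu r,\qquad Q=U+\frac{\mu^2}r .
\]
The null set $\{\lambda=0\}$ is discarded whenever convenient.

A variation of $(v,\lambda)$ produces a field $X+\zeta v_0$ along the geodesic, with $X$ horizontal. Differentiating the geodesic equation gives
\begin{equation}\label{jacobi}
\zeta'=-\ip YX,\qquad X''=\lambda\bJ X'+\dot\lambda Y-\Rm^*(X,N)N,
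\end{equation}
where the constant $\dot\lambda$ is the variation of $\lambda$. On $\cO$ we also have
\begin{equation}\label{shape}
X'=SX+\zeta\nabla_H\lambda,\qquad\dot\lambda=X(\lambda)+\zeta U .
\end{equation}
Taylor expansion along a fixed geodesic gives, as $r\to0$,
\begin{equation}\label{asym}
\rho\sim\frac{r^{2n+2}}{12},\quad U\sim\frac{12}{r^3},\quad P=O(r^{-2}),\quad h_1,h_2=O(r^{-1}).
\end{equation}
These are the expansions in the proof of \cite[Theorem 6.1]{LL}.

The next lemma is an integrated form of the Riccati equation used in \cite{LL,Le}. It is proved in Appendix I. Curvatures are evaluated at $N$.

\begin{lem}\label{index}
On $\cO$ we have $\dv Y=-n\lambda$ and $N(U)=-|\nabla_H\lambda|^2$. Let $\phi,\psi$ be smooth real functions on $[0,r]$ vanishing at $0$, and let $\Phi(s)=\int_0^s\phi$. Then, along a geodesic in $\cO$,
\begin{align}
(\phi^2h_1-2\phi\Phi P+\Phi^2U)(r)&=\int_0^r\left(\phi'^2-(\lambda^2+K)\phi^2-\E_1(\phi)\right),\label{I1}\\
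(\psi^2h_2)(r)&=\int_0^r\Big((2n-2)\big(\psi'^2-\tfrac{\lambda^2}4\psi^2\big)\label{I2}\\
&\qquad\qquad-\Ric^\perp\psi^2-\E_2(\psi)\Big),\notag
\end{align}
where
\[
\E_1(\phi)=|\phi SY-\Phi\nabla_H\lambda-\phi'Y|^2,\quad
\E_2(\psi)=\sum_i\big|\psi Se_i-\tfrac\lambda2\psi\bJ e_i-\psi'e_i\big|^2 .
\]
\end{lem}

Now let $\phi$ be complex valued with $|\phi|=|\psi|$. Add (\ref{I2}) to the identities (\ref{I1}) for the real and imaginary parts of $\phi$. The two curvatures then carry the same weight. Hence $\Ric\ge(2n+2)k$ implies
\begin{equation}\label{ricci}
\begin{split}
&\left(|\phi|^2\Delta_Hr-2\operatorname{Re}(\phi\bar\Phi)P+|\Phi|^2U\right)(r)\\
&\qquad\le\int_0^r\left(|\phi'|^2-\mu^2|\phi|^2+(2n-2)\big(\psi'^2-\tfrac{\mu^2}4\psi^2\big)\right).
\end{split}
\end{equation}

\section{Integration across the cut locus}\label{cut}

Let $a,b,c$ be locally Lipschitz functions of $(r,\lambda)\in(0,R)\times\Real$, and let
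\[
Z=cN+aY+bv_0 .
\]
Then $Z(r)=c+\lambda b$. By Lemma \ref{index}, almost everywhere on $\cO$,
\begin{equation}\label{div}
\dv Z=c\,\Delta_Hr+a_\lambda P+b_\lambda U+\partial_r(c+\lambda b)-n\lambda a .
\end{equation}
We call $(a,b,c)$ \emph{monotone} if $c\ge0$, $b$ is non-decreasing in $\lambda$, and
\begin{equation}\label{mono}
(a_1-a_2)^2\le D^2+2D(c_1+c_2),\qquad D=(b_1-b_2)(\lambda_1-\lambda_2),
\end{equation}
for all $r,\lambda_1,\lambda_2$. Here the index $j$ means evaluation at $(r,\lambda_j)$.

\begin{lem}\label{stokes}
If $(a,b,c)$ is monotone, then
\[
\frac d{dr}[c+\lambda b]\le[\dv Z]
\]
as distributions on $(0,R)$. Equality holds if $M\setminus\cO$ is contained in a Reeb orbit.
\end{lem}

\begin{proof}
Monotonicity is equivalent to
\begin{equation}\label{mono2}
c_1+c_2+D\ge\sqrt{(c_1+c_2)^2+(a_1-a_2)^2}.
\end{equation}
This condition is convex and translation invariant, so it survives mollification in $(r,\lambda)$. By semiconcavity, $\lambda$ is locally bounded and $\Delta_Hr$, $P$, $U$ are locally integrable on $M\setminus\{x\}$. Null sets of the $(r,\lambda)$-plane have $\eta$-null preimages. By dominated convergence, we may therefore assume that $a,b,c$ are smooth.

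In a chart not containing $x$, the covector $p=dr$ is locally bounded and of locally bounded variation, and the singular part of $Dp$ is symmetric and non-positive. We have $Z(y)=\cZ(y,r(y),p(y))$ with $\cZ$ smooth. The covector $p(y)$, its approximate limits and its one-sided traces lie on the cylinder $\mathcal C_y$ of covectors whose horizontal part has length one.

Let $p_j=(N_j,\lambda_j)$, $j=1,2$, be points of $\mathcal C_y$. With $y$ and $r$ fixed,
\begin{equation}\label{pair}
\begin{split}
(p_1-p_2)\big(\cZ(p_1)-\cZ(p_2)\big)&=(c_1+c_2)(1-\ip{N_1}{N_2})\\
&\quad-(a_1-a_2)\ip{\bJ N_1}{N_2}+D\ \ge\ 0,
\end{split}
\end{equation}
by (\ref{mono2}) and $\ip{N_1}{N_2}^2+\ip{\bJ N_1}{N_2}^2\le1$.

We apply the chain rule for functions of bounded variation \cite[Theorem 3.96]{AFP}. At a jump point with normal $\nu$, the jump $p^+-p^-$ is a negative multiple of $\nu$. So the jump part of the divergence, whose density is a positive multiple of $\nu(\cZ(p^+)-\cZ(p^-))$, is non-positive by (\ref{pair}).

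Write the Cantor part of $Dp$ as $-\Xi\,|D^cp|$ with $\Xi\ge0$. The chain rule applied to $|\nabla_Hr|^2=1$ shows that the range of $\Xi$ is tangent to $\mathcal C_y$. By (\ref{pair}), $\xi(\cZ_p\xi)\ge0$ for every $\xi$ tangent to $\mathcal C_y$. Hence $\operatorname{tr}(\cZ_p\Xi)\ge0$, and the Cantor part of the divergence is non-positive too.

Thus the distributional divergence of $Z$ is at most the function (\ref{div}). Testing against $f(r)$, where $f\ge0$ is smooth and compactly supported in $(0,R)$, gives the inequality. Finally, $Dp$ does not charge sets of zero $2n$-dimensional Hausdorff measure. So there is no singular part if $r$ is smooth outside a curve.
\end{proof}

\section{Cut time estimates and a Bonnet-Myers type theorem}\label{myers}

Assume that $\Ric\ge(2n+2)k$. The choice $\phi=\psi=\sin(2\pi s/r)$ in (\ref{ricci}) gives a rough bound of the kind found in \cite{Ni}:
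\begin{equation}\label{rough}
\Theta^2\le\frac{8\pi^2(2n-1)}{n+1}.
\end{equation}
The choice $\phi=1-e^{2\pi is/r}$, $\psi=2\sin(\pi s/r)$ has $\phi(r)=0$ and $\Phi(r)=r$. It gives $r^3U\le4n\pi^2-(n+1)\Theta^2$, that is,
\begin{equation}\label{barrier}
r^3Q\le n(4\pi^2-\Theta^2).
\end{equation}

\begin{lem}\label{reeb}
Let $\chi$ be a non-decreasing Lipschitz function on $[0,\infty)$ which vanishes on $[0,2\sqrt kR]$. Then
\begin{equation}\label{reebineq}
\big[|\lambda|\chi(\Theta)\big](R)\le\int_{B_x(R)}\chi'(\Theta)\frac{|\lambda|r^2}\Theta\,Q\,d\eta .
\end{equation}
\end{lem}

\begin{proof}
The triple $a=c=0$, $b=\operatorname{sgn}(\lambda)\chi(\Theta)$ is locally Lipschitz and monotone for $r<R$. Since $v_0(\Theta)=\lambda r^2Q/\Theta$, the integrand in (\ref{reebineq}) is $\dv Z$. Its positive part is $O(r^{-2})$ by (\ref{barrier}), hence integrable.

Integrate Lemma \ref{stokes} from $\epsilon$ to $R'<R$, for almost every $\epsilon$ and $R'$. The term at $\epsilon$ tends to zero along a sequence, by (\ref{origin}) and (\ref{rough}). The slices of $\Omega$ decrease with $r$, so Fatou's lemma allows us to let $R'$ increase to $R$.
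\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
Apply Lemma \ref{reeb} with $\chi=(\Theta-2\pi)_+$ and any finite $R\le R_k$. The left side is non-negative. By (\ref{barrier}), the integrand is negative on the open set where $\Theta>2\pi$ and $\lambda\neq0$, and it is zero almost everywhere else. So this set does not meet $\{r<R_k\}$.

If some point of $\Omega$ had $\Theta\ge2\pi$, a nearby one would have $\Theta>2\pi$ and $\lambda\ne0$. Decreasing $r$ to a value slightly above $2\pi/\mu<R_k$ would give a contradiction. Therefore
\begin{equation}\label{twopi}
\Theta<2\pi\quad\text{on }\Omega .
\end{equation}
This is the cut time estimate. For $k=1$, it implies $r\le\pi$ on $M$.

Suppose that $k=1$ and $r(y)=\pi$. By (\ref{twopi}), $|v_0(r^2)|\le4\sqrt{\pi^2-r^2}$ almost everywhere. So $\sqrt{\pi^2-r^2}$ is $2$-Lipschitz along almost every Reeb orbit, and then along all of them by continuity. Hence
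\[
r(e^{tv_0}y)^2+4t^2\ge\pi^2\quad\text{for all }t.
\]

Consider the metric $\tilde g=\ip\cdot\cdot+3\alpha_0^2$. It is Sasakian in the usual normalization, with unit Reeb field $v_0/2$. Its Ricci tensor is $\Ric-2$ on $\D$ and $2n$ on $v_0/2$, with no mixed terms, so it is at least $2n\tilde g$.

Let $\gamma:[0,1]\to M$ join $x$ to $y$, and let $t(s)=\int_0^s\alpha_0(\dot\gamma)$. The curve $e^{-t(s)v_0}\gamma(s)$ is horizontal, and its speed is the horizontal speed of $\gamma$. Therefore
\[
\int_0^1\tilde g(\dot\gamma,\dot\gamma)\ge r(e^{-t(1)v_0}y)^2+4t(1)^2\ge\pi^2 .
\]
By Cheng's maximal diameter theorem \cite{Ch}, $(M,\tilde g)$ is the unit sphere. A unit Killing field on the sphere is given by an orthogonal complex structure of $\Real^{2n+2}$. So $M$ is the Hopf fibration.
\end{proof}

\section{Model cases}\label{model}

Besides $q$ and $m$ from (\ref{qm}), we use the following functions of $\Theta\in[0,2\pi)$:
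\[
C=\frac\Theta2\cot\frac\Theta2=1-\Theta q,\quad
\Sigma=\frac{(\Theta/2)^2}{\sin^2(\Theta/2)}=C^2+\frac{\Theta^2}4,\quad F=2nC-\Sigma .
\]
Since $q=\sum_{l\ge1}2\Theta/(4\pi^2l^2-\Theta^2)$, the function $q$ is increasing, $F$ is decreasing, and $m$ is increasing and convex in $\Theta^2$. Differentiation gives
\begin{equation}\label{ident}
q_\Theta=m-\frac{2q}\Theta,\qquad\Sigma_\Theta=2q\Sigma,\qquad\frac{C_\Theta}\Theta-mC+\frac12=\frac{q\Sigma}\Theta .
\end{equation}

Quantities computed on $M_k$ carry the subscript $k$. By \cite[Section 7]{LL}, the curvature of $M_k$ is
\begin{equation}\label{modelcurv}
\Rm^*(Y,N)N=4kY,\qquad\Rm^*(e_i,N)N=ke_i,
\end{equation}
and $\Omega_k=\{\Theta<2\pi\}$. The complement of $\cO_k$ is the Reeb orbit of the center. Hence Lemmas \ref{stokes} and \ref{reeb} are equalities on $M_k$.

Let
\[
\cS=\operatorname{span}\{\sin\mu s,\ 1-\cos\mu s\},\qquad\sigma(s)=\frac2\mu\sin\frac{\mu s}2 .
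\]
On $M_k$, equation (\ref{jacobi}) has the solutions $X=\phi Y+\lambda\Phi N$, $\zeta=-\Phi$, $\dot\lambda=\phi''+\mu^2\phi$ for $\phi\in\cS$. It also has the solutions $X=\sigma e^{\lambda s\bJ/2}e_i$, $\zeta=\dot\lambda=0$, where $e_i$ is parallel. By (\ref{shape}), on $M_k$ we get
\begin{equation}\label{modelE}
\E_1(\phi)=0\ \text{ for }\phi\in\cS,\qquad\E_2(\sigma)=0,
\end{equation}
and
\begin{equation}\label{modelval}
P_k=\frac\Theta{2r^2q},\quad U_k=\frac{\Theta C}{r^3q},\quad Q_k=\frac\Theta{r^3q},\quad\rho_k=\frac{r^2q}\Theta\,\sigma(r)^{2n}.
\end{equation}

We say that a geodesic of $M$ is \emph{tight} on $(0,r)$ if it lies in $\cO$ there and satisfies $\Ric(N)=(2n+2)k$, $\E_2(\sigma)=0$, and $\E_1(\phi)=0$ for some non-zero $\phi\in\cS$. The following lemma handles the equality cases.

\begin{lem}\label{rigid}
Let $R\le R_k$. Assume that for each $r<R$, every pair $(v,0)$ is a limit of pairs whose geodesics are tight on $(0,r)$. Then $K\equiv4k$ on $B_x(R)$.
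\end{lem}

\begin{proof}
On a tight geodesic, $Se_i=(\sigma'/\sigma)e_i+\frac\lambda2\bJ e_i$. Thus $\ip{SY}{e_i}=\ip{Se_i}Y=0$ by (\ref{skew}), and $\E_1(\phi)=0$ gives $e_i(\lambda)=0$. The Riccati equation (\ref{riccati}) now gives $\Rm^*(e_i,N)N=ke_i$. Together with the value of $\Ric(N)$, this is (\ref{modelcurv}). By continuity, (\ref{modelcurv}) holds along every $\gamma_{v,0}$ up to time $R$.

We finish with Cartan's argument. Let $\Psi(t,sv)=e^{tv_0}\gamma_{v,0}(s)$ for $t\in\Real$ and $0\le s<\min\{R,R_k/2\}$. By (\ref{jacobi}) with $\lambda=\dot\lambda=0$, the map $\Psi$ pulls back the Sasakian structure to the same tensors as the corresponding map $\Psi_k$ of the model. The map $\Psi_k$ is a covering of a tube around a Reeb orbit. This tube contains every geodesic from the center with $\lambda\neq0$ and length less than $R$. Lifting these geodesics, we see that their counterparts in $M$ lie in the image of $\Psi$, where $K=4k$. They fill a dense subset of $B_x(R)$.
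\end{proof}

\section{Laplacian comparison theorem}\label{laplace}

In this section we assume that $\Ric\ge(2n+2)k$.

\begin{thm}\label{lap}
On $\cO$ we have
\[
\Delta_Hr-rP+r^2m(\Theta)\,U\le\frac{F(\Theta)}r .
\]
Equality holds on $M_k$. If equality holds at a point with $\lambda\ne0$, then the geodesic to that point is tight.
\end{thm}

\begin{proof}
By (\ref{twopi}), we can apply (\ref{ricci}) to
\begin{equation}\label{test}
\phi(s)=\frac{e^{i\mu s}-1}{e^{i\Theta}-1},\qquad\psi(s)=\frac{\sigma(s)}{\sigma(r)}=|\phi(s)| .
\end{equation}
We have $\phi(r)=1$ and $\Phi(r)=\frac r2-irq$, which gives the left side. The terms in $\phi$ integrate to $(2C-\Sigma)/r$, and those in $\psi$ to $(2n-2)C/r$. The real and imaginary parts of $\phi$ lie in $\cS$. So the statements on equality follow from (\ref{modelE}) and Lemma \ref{index}.
\end{proof}

For $k=0$, the product $\rho Q$ in the next lemma is essentially the Jacobian of a family of magnetic geodesics of the transverse K\"ahler metric. See \cite{As} for related magnetic comparison results.

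\begin{lem}\label{rhoQ}
On $\Omega$ we have $\rho Q\le\rho_kQ_k$. If equality holds at a point with $\lambda\neq0$, then the geodesic to that point is tight.
\end{lem}

\begin{proof}
Since $Q_k>0$, we may assume that $Q>0$ at the given point. By Lemma \ref{index}, $\partial_rQ\le-P^2-\mu^2/r^2$, so $Q$ is also positive at earlier times. We have
\[
\frac{P^2}Q\ge rP-\frac{r^2}4Q,\qquad\frac{\mu^2}{r^2Q}\ge2\mu q-r^2q^2Q .
\]
Together with Theorem \ref{lap}, these give
\[
\begin{split}
\partial_r\log(\rho Q)&\le\Delta_Hr-rP+r^2mQ-2\mu q\\
&\le\frac{F+m\Theta^2-2\Theta q}r=\frac{2nC-1}r .
\end{split}
\]
The right side is the logarithmic derivative of $\rho_kQ_k=\sigma^{2n}/r$. By (\ref{asym}), $\rho Q/(\rho_kQ_k)\to1$ as $r\to0$. Both assertions follow.
\end{proof}

\begin{lem}\label{moment}
Let $R<R_k$, and let $g\ge0$ be bounded and non-decreasing on $(0,\infty)$. Then
\[
\big[|\lambda|g(|\lambda|)\big](R)\le\big[|\lambda|g(|\lambda|)\big]_k(R).
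\]
Suppose that equality holds and that $g$ is smooth with $g'>0$ on $(0,\lambda_*)$. Then almost every geodesic with $0<\lambda<\lambda_*$ is tight on $(0,r)$ for all $r<R$.
\end{lem}

\begin{proof}
By monotone approximation, it suffices to prove the inequality when $g$ is Lipschitz and vanishes near $0$. Define $\chi$ by $\chi(R\mu)=g(|\lambda|)$, with $\chi=0$ on $[0,2\sqrt kR]$. By Lemma \ref{rhoQ} and $\Omega\subset\Omega_k$, the right side of (\ref{reebineq}) is at most its value on $M_k$, where (\ref{reebineq}) is an equality.

For the second assertion, let $I$ be a compact interval in $(0,\lambda_*)$, and let $g_I(\lambda)=\int_{I\cap(0,\lambda)}g'$. The inequality applies to $g_I$ and to $g-g_I$, so it is an equality for $g_I$. Let $\chi$ be the function associated with $g_I$. Then almost every point of $\Omega_k$ with $r<R$ and $\chi'(\Theta)>0$ lies in $\Omega$ and satisfies $\rho Q=\rho_kQ_k$. If $\lambda$ is interior to $I$, then $\chi'(\Theta)>0$ for all $r$ close to $R$. Now use Lemma \ref{rhoQ}.
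\end{proof}

\section{Volume growth estimates}\label{volume}

We look for a monotone triple for which the second order terms in (\ref{div}) are a multiple of those in Theorem \ref{lap}, and for which $Z(r)=1$ on as large a set as possible. These requirements lead to (\ref{ode}). Keep $\beta$ on $[-\theta_*,\theta_*]$ and put $c=1-\theta\beta$ there. Outside this interval, put $c=0$ and $\beta=\operatorname{sgn}(\theta)/\theta_*$. Primes on these functions denote $\theta$-derivatives at fixed $r$. Let $\bar m$ and $\bar F$ be the values of $m$ and $F$ at $\theta=0$, that is, at $\Theta=2\sqrt kr$. The next lemma is proved in Appendix II.

\begin{lem}\label{elem}
For $0<r<R_k$, the root $\theta_*$ exists in the range $\Theta<2\pi$, and
\begin{enumerate}
\item $\theta_*$ is smooth and non-increasing in $r$,
\item $c''\ge-2\bar mc$ as distributions on $\Real$,
\item $\theta_*>\sqrt6$ if $k=0$,
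\item $\theta_*\ge\delta_0(\pi-r)$ if $k=1$, for an absolute constant $\delta_0>0$.
\end{enumerate}
\end{lem}

\begin{proof}[Proof of Theorem \ref{main2}]
Let $a=-\int_0^\theta c\,d\theta$ and $b=r\beta$. Then
\[
a_\lambda=-rc,\qquad b_\lambda=r^2mc,\qquad c+\lambda b=w .
\]

We first check (\ref{mono}). Let $\theta_1<\theta_2$, $\ell=\theta_2-\theta_1$ and $I=\int_{\theta_1}^{\theta_2}c$. Then $|a_1-a_2|=I$ and $D\ge\bar m\ell I$. By Lemma \ref{elem}(2) and $\bar m\ge\frac14$,
\[
\begin{split}
I&=\frac\ell2(c_1+c_2)-\frac12\int_{\theta_1}^{\theta_2}(\theta-\theta_1)(\theta_2-\theta)c''\\
&\le\frac\ell2(c_1+c_2)+\frac{\bar m\ell^2}4I\ \le\ 2\bar m\ell(c_1+c_2)+\bar m^2\ell^2I .
\end{split}
\]
Multiplying by $I$ gives (\ref{mono}).

Let $\lambda_*=\theta_*/r$. By (\ref{div}) and Theorem \ref{lap},
\begin{equation}\label{divZ}
\dv Z\le\frac{cF}r+\partial_rw-n\lambda a=\frac{\bar F}r\,w+|\lambda|\,g(r,|\lambda|),
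\end{equation}
with equality on $M_k$. Here, for $\theta>0$,
\[
g=\begin{cases}
\dfrac{cF-\bar F}\theta+n\displaystyle\int_0^\theta c&\text{if }\theta<\theta_*,\\[3mm]
-\dfrac{\bar F}{\theta_*}+n\displaystyle\int_0^{\theta_*}c+\frac d{dr}\frac1{\lambda_*}&\text{if }\theta>\theta_* .
\end{cases}
\]
The function $g$ tends to $0$ as $\theta\to0$. At $\theta_*$ it jumps upward, by Lemma \ref{elem}(1), and afterwards it is constant. On $(0,\theta_*)$, write its first term as $(F-\bar F)/\theta-\beta F$. Using $\beta'=mc$, $F'/\theta=F_\Theta/\Theta$ and (\ref{ident}), we find
\[
g'=\frac{\bar F-F}{\theta^2}+c\left(\frac{F_\Theta}\Theta-mF+n\right)
=\frac{\bar F-F}{\theta^2}+c\,\Sigma\left(\frac{2nq}\Theta+q_\Theta\right)>0 .
\]
So Lemma \ref{moment} applies to $g(r,\cdot)$ for each $r$.

Let $W=[w]-[w]_k$. By (\ref{divZ}) and Lemmas \ref{stokes} and \ref{moment},
\begin{equation}\label{W}
\frac{dW}{dr}-\frac{\bar F}rW\le\big[|\lambda|g\big]-\big[|\lambda|g\big]_k\le0 .
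\end{equation}
Hence $W\exp(-\int\bar F\,dr/r)$ agrees almost everywhere with a non-increasing function. Near $r=0$ the weight $w$ is bounded and $\bar F=2n-1+O(r^2)$. By (\ref{origin}), the limit of this function at $0$ is non-positive. Therefore $W\le0$ almost everywhere, and integration over $(0,R)$ gives the inequality.

If equality holds, then $W=0$ almost everywhere on $(0,R)$. By (\ref{W}), Lemma \ref{moment} is an equality at almost every radius less than $R$. So Lemma \ref{rigid} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
By Theorem \ref{main3} we may assume that $R\le R_k$. Since $w\ge1$, it suffices to bound $\int_0^R[w]_k\,dr$. With $z=\Theta/2$, formula (\ref{modelval}) reads
\begin{equation}\label{density}
\rho_k=\frac{r^{2n+2}}{12}\left(\frac{\sin z}z\right)^{2n-1}\frac{3(\sin z-z\cos z)}{z^3}.
\end{equation}
Both quotients are normalized Bessel functions, so they have the form $\prod_j(1-z^2/z_j^2)$ with real $z_j\ge\pi$. Hence, for fixed $r$, $\log\rho_k$ is concave in $z^2$. Its slope at $z=0$ is $-\frac{2n-1}6-\frac1{10}=-\frac{5n-1}{15}$. It follows that $\rho_k\exp((5n-1)\theta^2/60)$ is non-increasing in $|\theta|$.

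Thus, on each sphere of $M_k$, the variable $|\theta|$ is stochastically dominated by $\sqrt{30/(5n-1)}\,|\xi|$, where $\xi$ is a standard Gaussian variable. Let $t^2=(5n-1)\theta_*^2/30$. The Mills ratio bound $\int_t^\infty e^{-s^2/2}ds\ge\frac t{1+t^2}e^{-t^2/2}$ gives
\begin{equation}\label{tail}
\frac{[w]_k}{[1]_k}-1\le\mathbb E\left(\frac{|\xi|}t-1\right)_+\le\sqrt{\frac2\pi}\,\frac{e^{-t^2/2}}{t(1+t^2)} .
\end{equation}

If $k=0$, then $t^2\ge n-\frac15$ by Lemma \ref{elem}(3). The right side of (\ref{tail}) decreases in $t$ and is less than $0.087$ at $t^2=\frac95$. It is also at most $n^{-3/2}e^{-n/2}$, because $\sqrt{2/\pi}\,e^{1/10}<1$ and $(n-\frac15)(n+\frac45)^2\ge n^3$.

If $k=1$, then (\ref{tail}) is exponentially small in $n$, uniformly for $r\le2$, by Lemma \ref{elem}(4). For $2<r<\pi$ we have $z\ge r$, so (\ref{density}) gives $\rho_1\le\frac{\pi^3}{12}(\sin r)^{2n-1}$. There $|\lambda|\le\pi$, and $w\sin r$ is bounded by an absolute constant. Hence
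\[
\int_2^\pi[w]_1\,dr\le A_1|S^{2n-1}|(\sin2)^{2n}.
\]
On a fixed neighborhood of $(r,\lambda)=(\pi/2,0)$ we have $\sigma(r)>0.95$. So $V_1(2)\ge\delta_1|S^{2n-1}|(0.95)^{2n}$. The constants $A_1,\delta_1>0$ are absolute, and $\sin2<0.91$. The result follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main4}]
Again assume that $R\le R_k$. Fix a point of $\Omega$ with $\lambda\neq0$. For $0<t\le r$, let $\psi_t=\sigma/\sigma(t)$, and define $\phi_t,\chi_t\in\cS$ by
\[
\phi_t(t)=1,\quad\int_0^t\phi_t=0,\qquad\chi_t(t)=0,\quad\int_0^t\chi_t=1 .
\]
The complex function in (\ref{test}), with $t$ in place of $r$, is $\phi_t+(\frac t2-itq)\chi_t$. Taking its modulus gives
\[
\psi_t^2-\phi_t^2=t\phi_t\chi_t+t^2m\chi_t^2 .
\]
By (\ref{modelE}), $\chi_t'(t)=-P_k(t)$. Differentiating the conditions which define $\chi_t$, we get $\partial_t\chi_t=P_k(t)\phi_t$. By (\ref{modelval}) and (\ref{ident}), $2P_k/Q_k=t$ and $\partial_t(1/Q_k)=t^2m$. Therefore
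\begin{equation}\label{green}
\int_s^r\left(\psi_t(s)^2-\phi_t(s)^2\right)dt=\frac{\chi_r(s)^2}{Q_k(r)} .
\end{equation}

Apply Lemma \ref{index} to $\phi_t$ and $\psi_t$, on $M$ and on $M_k$, and subtract. This gives
\[
\partial_t\log\frac\rho{\rho_k}\le-\int_0^t\left(\phi_t^2(K-4k)+\psi_t^2\big(\Ric^\perp-(2n-2)k\big)\right)ds .
\]
Integrate in $t$, using (\ref{asym}) and (\ref{green}). With $G(s)=\int_s^r\phi_t(s)^2dt$, which is positive on $(0,r)$, we obtain
\[
\log\frac\rho{\rho_k}\le-\int_0^r\left(G\big(\Ric-(2n+2)k\big)+\frac{\chi_r^2}{Q_k(r)}\big(\Ric^\perp-(2n-2)k\big)\right)ds .
\]
So $\rho\le\rho_k$, and the inequality follows from $\Omega\subset\Omega_k$.

If equality holds, then almost every point of $\Omega_k$ with $r<R$ lies in $\Omega$ and has $\rho=\rho_k$. Along its geodesic, $\Ric=(2n+2)k$ and the discarded terms $\E_1,\E_2$ vanish. So Lemma \ref{rigid} applies.
\end{proof}

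\section{Bishop-Gromov comparison theorem}\label{gromov}

\begin{proof}[Proof of Theorem \ref{main5}]
Here $k=0$. Let $\tau=\theta/2\pi$. By (\ref{twopi}), $|\tau|<1$ on $\cO$. For $|\tau|\le1$, put
\[
c=1-\tau^2,\qquad b=\frac{r\tau}{2\pi},\qquad a=\frac{E(\tau^2)-1}{\pi\tau},
\]
where
\[
E(u)=(1-u)\,\pi\sqrt u\cot(\pi\sqrt u)=1-3u-2u(1-u)\sum_{l\ge2}\frac1{l^2-u}.
\]
Extend $a,b,c$ continuously so that they do not depend on $\lambda$ for $\tau\ge1$ and for $\tau\le-1$. Note that $E(\tau^2)=cC$, and that $c+\lambda b=1$ on $\cO$.

We claim that this triple is monotone. We have $\pi a_\tau=f(\tau^2)$, where
\[
f(u)=2E'(u)-\frac{E(u)-1}u .
\]
For $j\ge2$, the $j$-th Taylor coefficient of $E$ is $2\sum_{l\ge2}(l^{2-2j}-l^{-2j})>0$. So $f$ is increasing and convex on $[0,1]$. From $E(1)=-2$, $E'(1)=-\frac32$ and $E''(1)=\frac{\pi^2}3+\frac14$, we get
\[
f(1)=0,\qquad f'(1)=\frac{2\pi^2}3-1<2\pi .
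\]
It follows that
\begin{equation}\label{atau}
|a_\tau|\le2(1-\tau^2)\le2\sqrt{1-\tau^2}.
\end{equation}
For $\tau_1,\tau_2\in[-1,1]$, Jensen's inequality now gives
\[
(a_1-a_2)^2\le(\tau_1-\tau_2)^2\left(4-(\tau_1+\tau_2)^2\right)=D^2+2D(c_1+c_2).
\]
Moving $\tau_j$ beyond $\pm1$ leaves $a_j,c_j$ unchanged and does not decrease $D$. This proves the claim.

Subtract the identities (\ref{I1}) for $M$ and $M_0$, with $\phi\in\cS$. The pairs $(\phi(r),\Phi(r))$ fill $\Real^2$. Since $K\ge0$, the matrix
$\left(\begin{smallmatrix}h_1&P\\P&U\end{smallmatrix}\right)$
is bounded above by its value on $M_0$ at the same $(r,\lambda)$. By (\ref{I2}) with $\psi=\sigma$, the same holds for $h_2$. By (\ref{atau}), the matrix
$\left(\begin{smallmatrix}c&a_\lambda/2\\a_\lambda/2&b_\lambda\end{smallmatrix}\right)$
is non-negative. So (\ref{div}) shows that $\dv Z$ is at most its value on $M_0$.

On $M_0$ we have $Z(r)=1$ and, by (\ref{modelval}),
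\[
rZ(\theta)=\theta+r^2(aP_0+bU_0)=\theta+\frac{cC-1+\tau^2C}{q(\theta)}=0 .
\]
By (\ref{density}), the volume of $M_0$ has the form $r^{2n+1}\omega(\theta)\,dv\,d\theta\,dr$. In the coordinates $(v,\theta,r)$, the field $Z$ is $\partial_r$ plus a field tangent to the spheres of directions $v$. By (\ref{div}), its divergence does not depend on $v$. Averaging over $v$ shows that it equals $(2n+1)/r$.

Lemma \ref{stokes} now gives $\frac d{dr}[1]\le\frac{2n+1}r[1]$ on $M$. So $r^{-2n-1}[1]$ agrees almost everywhere with a non-increasing function $\Lambda$. Therefore
\[
\frac{\eta(B_x(R))}{R^{2n+2}}=\int_0^1\Lambda(Rs)s^{2n+1}ds
\]
is non-increasing.
\end{proof}

\section{Appendix I}

\begin{proof}[Proof of Lemma \ref{index}]
The formula for the torsion gives
\begin{equation}\label{skew}
S-S^*=\lambda\bJ,\qquad\nabla_{v_0}N=\nabla_H\lambda .
\end{equation}
Since $|N|=1$, we have $S^*N=0$. Hence $\nabla_NN=\lambda Y$, $\nabla_NY=-\lambda N$ and $N(\lambda)=0$. Moreover $\dv Y=\operatorname{tr}(\bJ S)=-n\lambda$.

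Differentiate $\nabla_NN=\lambda Y$ in a horizontal direction $u$ and commute the derivatives. This gives
\begin{equation}\label{riccati}
\begin{split}
(\nabla_NS)u&=-S^2u+\lambda\bJ Su+u(\lambda)Y\\
&\quad+\ip Yu\nabla_H\lambda-\Rm^*(u,N)N .
\end{split}
\end{equation}
By (\ref{skew}), the first two terms add up to $-S^*Su$. Differentiating $N(\lambda)=0$ in the same way gives
\[
\nabla_N\nabla_H\lambda=-S^*\nabla_H\lambda+UY,\qquad N(U)=-|\nabla_H\lambda|^2 .
\]
The space $\{v_0,N,Y\}^\perp$ is parallel along the geodesic. Therefore
\[
\begin{aligned}
h_1'&=-|SY|^2+2P-\lambda^2-K,&\quad P'&=-\ip{SY}{\nabla_H\lambda}+U,\\
h_2'&=-\textstyle\sum_i|Se_i|^2-\Ric^\perp,&U'&=-|\nabla_H\lambda|^2 .
\end{aligned}
\]

It follows that the derivative of $\phi^2h_1-2\phi\Phi P+\Phi^2U$ is
\[
-|\phi SY-\Phi\nabla_H\lambda|^2+2\phi'(\phi h_1-\Phi P)-(\lambda^2+K)\phi^2 .
\]
This is the integrand of (\ref{I1}). By (\ref{skew}), $\sum_i\ip{Se_i}{\bJ e_i}=(n-1)\lambda$, so
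\[
\E_2(\psi)=\psi^2\sum_i|Se_i|^2-2\psi\psi'h_2+(2n-2)\big(\psi'^2-\tfrac{\lambda^2}4\psi^2\big).
\]
Hence $(\psi^2h_2)'$ is the integrand of (\ref{I2}). The boundary terms at $0$ vanish by (\ref{asym}).
\end{proof}

\section{Appendix II}

\begin{proof}[Proof of Lemma \ref{elem}]
The solution $\beta$ is odd, so we consider $\theta\ge0$. As long as $c=1-\theta\beta$ is positive, $\beta$ increases and
\begin{equation}\label{cprime}
c'=-\beta-\theta mc .
\end{equation}
With $L=\int_0^\theta\theta m\,d\theta$, this reads $(ce^L)'=-\beta e^L$. The function $m$ has a double pole at $\Theta=2\pi$, so $e^L$ is not integrable up to that point. Hence $c$ vanishes before it.

(1) Since $c'(\theta_*)=-1/\theta_*\ne0$, the root is smooth in $r$. At fixed $\theta$, the derivative $\beta_r$ solves $\beta_r'+\theta m\beta_r=m_rc\ge0$ with initial value $0$. So $\beta_r\ge0$ on $[0,\theta_*]$, and $\theta_*$ is non-increasing.

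(2) Differentiating (\ref{cprime}) on $[0,\theta_*)$ gives
\[
c''=-(2m+\theta m')c+\theta m\beta+\theta^2m^2c .
\]
Since $m$ is convex in $\theta^2$, we have $2(m-\bar m)\le\theta m'$. By (\ref{ident}),
\[
2\theta m'=4\theta^2\frac q\Theta\left(m-\frac{2q}\Theta\right)\le\frac{\theta^2m^2}2 .
\]
Hence $c''\ge-2\bar mc$ there. At $\pm\theta_*$, the derivative of the extended function $c$ jumps upward.

(3) Let $k=0$ and suppose that $\theta_*\le\sqrt6$. On $[0,\theta_*]$, equation (\ref{cprime}) gives $c\le e^{-\theta^2/8}$, and the series for $q$ gives
\[
q\le\frac\theta{12}\left(1-\frac6{4\pi^2}\right)^{-1}\le\frac\theta{10}.
\]
We integrate $\beta'+\frac\theta4\beta=\frac14+q^2c$ and put $u=\theta_*^2/8\le\frac34$. Since $\theta_*\beta(\theta_*)=1$,
\[
e^u\le2u\int_0^1e^{ut^2}dt+\frac{\theta_*^4}{300}
=e^u-1+\sum_{j\ge1}\frac{u^j}{j!\,(2j-1)}+\frac{\theta_*^4}{300}.
\]
The sum is less than $0.87$ and the last term is at most $0.12$. This is a contradiction.

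(4) Let $\Theta_*$ be the value of $\Theta$ at $\theta_*$. Since $c\le1$, we have $1=\theta_*\beta(\theta_*)\le\theta_*^2m(\Theta_*)$. The function $(2\pi-\Theta)^2m(\Theta)$ is bounded on $[0,2\pi)$. So $2\pi-\Theta_*\le A_2\theta_*$ for an absolute constant $A_2$. Since $\Theta_*\le2r+\theta_*$, we get $2(\pi-r)\le(A_2+1)\theta_*$.
\end{proof}

\end{document}
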